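\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\om}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Isometries of intrinsic metrics]{A short proof of the Seshadri--Verma theorem\\ on isometries of intrinsic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Kobayashi or Carath\'eodory isometry between bounded strongly pseudoconvex domains which is $C^1$ up to the boundary. Seshadri and Verma showed that its boundary map is a CR or anti-CR diffeomorphism. We give a short proof, valid for $C^2$ boundaries for both metrics, which also shows that $f$ itself is holomorphic or anti-holomorphic.

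The main tool is the commutator of $df$ with the complex structure, whose eigenvalues lie on the unit circle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Kobayashi and Carath\'eodory metrics of a bounded domain in $\Cn$ are preserved by biholomorphisms and by their conjugates. It is natural to ask whether strongly pseudoconvex domains admit any other isometries.

We use the terminology of Seshadri and Verma~\cite{sv}. If $\om_1$ and $\om_2$ carry infinitesimal metrics $F_1$ and $F_2$, a \emph{$C^1$-isometry} is a $C^1$-diffeomorphism $f:\om_1\to\om_2$ such that
\[
F_2(f(z),df_z(v))=F_1(z,v)\qquad (z\in\om_1,\ v\in\Cn).
\]
For strongly pseudoconvex domains, they proved that such a map, if it is $C^1$ up to the boundary, induces a CR or anti-CR diffeomorphism of the boundaries, and hence that the domains are biholomorphic or anti-biholomorphic. They assume $C^2$ boundaries for the Kobayashi metric and $C^3$ boundaries for the Carath\'eodory metric. Their proof rescales $f$ to an isometry of the ball. It relies on the distance estimates of Balogh and Bonk~\cite{bb}, on Lempert's theory, and on the convergence of the invariant distances under Pinchuk rescaling.

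Later work dispenses with the regularity of $f$ for smaller classes of domains. Using extremal discs, Kim and Krantz~\cite{kk} proved that a Kobayashi isometry from a $C^{2,\ep}$ strongly pseudoconvex domain onto the ball is holomorphic or anti-holomorphic, and Gaussier and Seshadri~\cite{gs} proved the same for isometries between $C^3$ strongly convex domains. For $C^\infty$ strongly pseudoconvex domains, Capogna and Le Donne~\cite{cl} showed that the boundary map is a conformal diffeomorphism for the Carnot--Carath\'eodory metrics. They refine the estimates of~\cite{bb} and apply the regularity theory of $1$-quasiconformal maps.

We prove the theorem of~\cite{sv} in the following stronger form.

\begin{thm}\label{main}
Let $\om_1,\om_2\subset\Cn$ be bounded strongly pseudoconvex domains with $C^2$ boundaries, each equipped with its Kobayashi or its Carath\'eodory metric. Let $f:\om_1\to\om_2$ be a $C^1$-isometry which has a $C^1$ extension to $\overline\om_1$. Then
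\begin{enumerate}
\item[(i)] $f|_{\po_1}:\po_1\to\po_2$ is a CR or anti-CR diffeomorphism;
\item[(ii)] $f:\om_1\to\om_2$ is biholomorphic or anti-biholomorphic.
\end{enumerate}
\end{thm}

The extension hypothesis is the one made in~\cite{sv}, and we do not remove it. From several complex variables we quote two textbook theorems, neither of which concerns metrics or isometries: the existence of peak functions and the Bochner--Hartogs theorem. All the estimates we need for the metrics follow from the Schwarz lemma. No rescaling, localization or extremal discs are used.

The idea of the proof is as follows. Let $J$ be multiplication by $i$. Since $J$ and $df_z$ both preserve lengths, so does the commutator
\[
T_z=J^{-1}(df_z)^{-1}J\,df_z .
\]
Its eigenvalues therefore have modulus one, and this property passes to the boundary even though the metrics blow up there. On the other hand, the boundary map is a contact map, so on the horizontal subspace one of $\pm T$ is positive definite with respect to the Levi form. Hence $T=\pm I$ on that subspace, which is (i). In particular, we never need the tangential asymptotics of the metrics. The same eigenvalue condition bounds the complex Jacobian of $f$ by the real one, and integrating this bound gives (ii).

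\section{Preliminaries}

Throughout, $\om,\om_1,\om_2$ are bounded strongly pseudoconvex domains in $\Cn$ with $C^2$ boundaries, and $f$ is as in Theorem~\ref{main}. We assume $n\ge2$; for $n=1$ see Remark~\ref{one}.

\subsection{The two metrics}
Let $\Delta$ be the unit disc and $\langle v,w\rangle=\sum v_j\bar w_j$. The Carath\'eodory and Kobayashi metrics are
\begin{align*}
F^C_\om(z,v)&=\sup\{|d\phi_z(v)|:\ \phi\in\mathcal O(\om,\Delta),\ \phi(z)=0\},\\
F^K_\om(z,v)&=\inf\{\alpha>0:\ \phi\in\mathcal O(\Delta,\om),\ \phi(0)=z,\ \alpha\phi'(0)=v\}.
\end{align*}
Let $F$ be either of them. Then $F(z,iv)=F(z,v)$, and for fixed $z$ the function $F(z,\cdot)$ lies between two positive multiples of the Euclidean norm.

Holomorphic maps do not increase $F$. Thus, if $h$ is holomorphic on $\om$ with $\re h>0$, comparison with the half-plane gives
\begin{equation}\label{low}
F(z,v)\ge\frac{|dh_z(v)|}{2\re h(z)} .
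\end{equation}
If $z$ lies in a Euclidean ball $B(c,r)\subset\om$, comparison with this ball gives
\begin{equation}\label{up}
F(z,v)^2\le\frac{|v|^2}{r^2-|z-c|^2}+\frac{|\langle v,z-c\rangle|^2}{(r^2-|z-c|^2)^2}.
\end{equation}

\subsection{Strong pseudoconvexity}
For $p\in\po$, let $\nu_p$ be the inward unit normal and let
\[
H_p=\{v\in\Cn:\langle v,\nu_p\rangle=0\}
\]
be the \emph{horizontal subspace}. As $\po$ is $C^2$, there is $r>0$ with $B(p+r\nu_p,r)\subset\om$.

Choose a $C^2$ defining function $\rho:\Cn\to\R$ and put $\theta=-d\rho\circ J$. This is a $1$-form with $C^1$ coefficients, and its kernel on the tangent space of $\po$ at $p$ is $H_p$. We have $d\theta=2i\partial\bar\partial\rho$, and strong pseudoconvexity says that the \emph{Levi form}
\[
L(v,w)=d\theta(v,Jw)
\]
is a real inner product on each $H_p$. The boundary $\po$ is connected; this is a standard consequence of Hartogs' theorem.

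A $C^1$ map $u:\po\to\C^m$ is \emph{CR} if $du_p\,J=J\,du_p$ on every $H_p$, and \emph{anti-CR} if $du_p\,J=-J\,du_p$ on every $H_p$. These are the two classical theorems that we use.

\begin{thm}[Peak functions; \cite{gr}, {\cite[Ch.~VI, \S1]{ra}}]\label{peak}
For each $p\in\po$ there is a function $\psi$, holomorphic near $\overline\om$, with $\psi(p)=1$ and $|\psi|<1$ on $\om$.
\end{thm}

\begin{thm}[Bochner--Hartogs; {\cite[\S5]{hl}}, {\cite[Ch.~IV, \S2]{ra}}]\label{bh}
Let $U\subset\Cn$, $n\ge2$, be a bounded domain with connected $C^1$ boundary. Every CR function of class $C^1$ on $\partial U$ extends to a function in $C^1(\overline U)$ which is holomorphic on $U$.
\end{thm}

In Theorem~\ref{peak}, the function $\re(1-\psi)$ is positive and harmonic on $\om$ and vanishes at $p$. By Hopf's lemma its gradient at $p$ is a positive multiple of $\nu_p$. A suitable positive multiple $h$ of $1-\psi$ therefore satisfies
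\begin{equation}\label{h}
\re h>0\ \text{ on }\om,\qquad h(p)=0,\qquad dh_p(v)=\langle v,\nu_p\rangle .
\end{equation}

\subsection{Notation and conventions}\hfill

\begin{itemize}
\item[$\circ$] $F_j$, $\theta_j$ and $L_j$ are the objects above for $\om_j$.
\item[$\circ$] The extension of $f$ to $\overline\om_1$ is also written $f$. Since $f:\om_1\to\om_2$ is a homeomorphism and $\overline\om_1$ is compact, $f(\po_1)=\po_2$.
\item[$\circ$] Derivatives are real-linear maps of $\Cn=\R^{2n}$. The eigenvalues of such a map are the $2n$ complex eigenvalues of its real matrix.
\item[$\circ$] We use Stokes' formula $\int_{\partial U}\phi^*\alpha=\int_U\phi^*(d\alpha)$ for forms $\alpha$ of class $C^1$ and maps $\phi$ of class $C^1$ on $\overline U$. It follows from the usual formula by approximating $\phi$ by smooth maps in the $C^1$ norm.
\end{itemize}

\subsection{An estimate in the normal direction}
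The next lemma is the easy non-tangential case of a theorem of Graham~\cite{gr}. We include the comparison argument.

\begin{lem}\label{lim}
Let $p\in\po$ and $\nu=\nu_p$. Suppose that $z_t=p+t\xi+o(t)$ and $v_t\to v$ as $t\to0^+$, where $\re\langle\xi,\nu\rangle>0$. Then
\[
\lim_{t\to0^+}tF(z_t,v_t)=\frac{|\langle v,\nu\rangle|}{2\re\langle\xi,\nu\rangle}.
\]
\end{lem}

\begin{proof}
Take $h$ as in \eqref{h} and a ball $B(c,r)\subset\om$ with $c=p+r\nu$. Then $z_t-c\to-r\nu$ and
\[
\re h(z_t)=t\re\langle\xi,\nu\rangle+o(t),\qquad
r^2-|z_t-c|^2=2rt\re\langle\xi,\nu\rangle+o(t).
\]
So $z_t\in B(c,r)$ for small $t$, and the lower and upper bounds for $tF(z_t,v_t)$ given by \eqref{low} and \eqref{up} both tend to the stated value.
\end{proof}

The following lemma takes the place of \cite[Lemmas 2.2 and 2.3]{sv}. The monotonicity in its proof is that of Julia's lemma.

\begin{lem}\label{hor}
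Let $p\in\po_1$, $q=f(p)$ and $v\in\Cn$. Then $df_p(v)\in H_q$ if and only if $v\in H_p$.
\end{lem}

\begin{proof}
Put $z_t=p+t\nu_p$ and $\lambda=\re\langle df_p(\nu_p),\nu_q\rangle$. We first show that $\lambda>0$. Choose $r$ with $B(z_r,r)\subset\om_1$, let $h$ satisfy \eqref{h} for $\om_2$ at $q$, and set $u(t)=\re h(f(z_t))$. Then $u(0)=0$, $u'(0)=\lambda$, and $u>0$ on $(0,r]$. On this interval \eqref{low} and \eqref{up} give
\[
\frac{u'(t)}{u(t)}\le 2F_2(f(z_t),df_{z_t}(\nu_p))=2F_1(z_t,\nu_p)\le\frac{2r}{t(2r-t)}=\frac{d}{dt}\log\frac{t}{2r-t}.
\]
Hence $(2r-t)u(t)/t$ is non-increasing. Comparing $t\to0^+$ with $t=r$, we get $2r\lambda\ge u(r)>0$.

Since $f(z_t)=q+t\,df_p(\nu_p)+o(t)$, Lemma~\ref{lim} now applies to both sides of the identity $tF_2(f(z_t),df_{z_t}(v))=tF_1(z_t,v)$. It yields
\[
|\langle df_p(v),\nu_q\rangle|=\lambda\,|\langle v,\nu_p\rangle| .\qedhere
\]
\end{proof}

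\section{The contact form and the commutator}

By Lemma~\ref{hor}, the forms $f^*\theta_2$ and $\theta_1$ have the same kernel on each tangent space of $\po_1$. Thus, as forms on $\po_1$,
\[
f^*\theta_2=\mu\,\theta_1,
\]
where $\mu$ is continuous and nowhere zero. As $\po_1$ is connected, $\mu$ has constant sign. For a $C^2$ map one would differentiate this identity to get the familiar formula \eqref{symp} below. For a $C^1$ map we integrate it over small circles.

\begin{lem}\label{contact}
Let $p\in\po_1$ and $A=df_p$. Then
\begin{equation}\label{symp}
d\theta_2(Av,Aw)=\mu(p)\,d\theta_1(v,w)\qquad(v,w\in H_p),
\end{equation}
and $A:\R^{2n}\to\R^{2n}$ is invertible.
\end{lem}

\begin{proof}
Let $\sigma$ be a $C^2$ map from a neighbourhood of $0\in\R^2$ into $\po_1$ with $\sigma(0)=p$, $\sigma_x(0)=v$ and $\sigma_y(0)=w$. The form $\sigma^*\theta_1$ has $C^1$ coefficients which vanish at $0$, so they are $O(\ep)$ on the disc $\Delta_\ep$ of radius $\ep$. By Stokes' formula for $f\circ\sigma$ and for $\sigma$,
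\[
\int_{\Delta_\ep}\bigl[(f\circ\sigma)^*d\theta_2-\mu(p)\,\sigma^*d\theta_1\bigr]
=\int_{\partial\Delta_\ep}\bigl(\mu\circ\sigma-\mu(p)\bigr)\,\sigma^*\theta_1=o(\ep^2).
\]
The integrand on the left is continuous. Dividing by $\pi\ep^2$ and letting $\ep\to0$ gives \eqref{symp}.

If $v\in\Cn$ and $Av=0$, then $v\in H_p$ by Lemma~\ref{hor}. Taking $w=Jv$ in \eqref{symp} gives $L_1(v,v)=0$, so $v=0$.
\end{proof}

It follows that the commutator
\[
T_z=J^{-1}(df_z)^{-1}J\,df_z
\]
is defined and continuous on all of $\overline\om_1$. With $A=df_z$ and $T=T_z$, its definition reads
\begin{equation}\label{T}
JA=AJT .
\end{equation}

\begin{lem}\label{spec}
For every $z\in\overline\om_1$, the eigenvalues of $T_z$ have modulus one. For $z\in\om_1$, the map $T_z$ is moreover diagonalizable over $\C$.
\end{lem}

\begin{proof}
Let $z\in\om_1$. Both $F_1(z,\cdot)$ and $F_2(f(z),\cdot)$ are $J$-invariant, and $df_z$ carries the first to the second. So $T_z$ preserves $F_1(z,\cdot)$. As this function is comparable to the Euclidean norm, the powers $T_z^k$, $k\in\mathbb Z$, form a bounded set. By the Jordan normal form, $T_z$ is diagonalizable with eigenvalues of modulus one. The assertion at boundary points follows from the continuity of eigenvalues.
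\end{proof}

\section{The isometry is holomorphic or anti-holomorphic}

We now prove Theorem~\ref{main}. The linear algebra in part (i) is the standard fact that two complex structures compatible with one symplectic form differ by a positive definite operator.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $p\in\po_1$, $A=df_p$ and $T=T_p$. By Lemmas~\ref{hor} and~\ref{contact}, $A$ maps $H_p$ onto $H_{f(p)}$, so $T$ preserves $H_p$. For $v,w\in H_p$, equations \eqref{T} and \eqref{symp} give
\[
L_2(Av,Aw)=d\theta_2(Av,AJTw)=\mu(p)\,d\theta_1(v,JTw)=L_1(v,\mu(p)Tw).
\]
The left side is an inner product on $H_p$. Hence $\mu(p)T|_{H_p}$ is self-adjoint and positive definite with respect to $L_1$. So $T|_{H_p}$ is diagonalizable, and its eigenvalues are real and have the sign of $\mu$. By Lemma~\ref{spec} they have modulus one. Therefore $T|_{H_p}=(\operatorname{sgn}\mu)I$, that is,
\[
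JA=(\operatorname{sgn}\mu)\,AJ\quad\text{on }H_p .
\]
Since $\mu$ has constant sign, $f|_{\po_1}$ is CR or anti-CR.

By Lemma~\ref{contact} and the inverse function theorem, $f:\overline\om_1\to\overline\om_2$ is a local diffeomorphism of manifolds with boundary, and in particular an open map. If two distinct points had the same image, the images of disjoint neighbourhoods of them would share a point of $\om_2$. This is impossible, because $f^{-1}(\om_2)=\om_1$ and $f$ is injective on $\om_1$. So $f|_{\po_1}$ is an injective local diffeomorphism onto $\po_2$, hence a diffeomorphism.
\end{proof}

For part (ii) we compare $f$ with the holomorphic extension of its boundary values. Kim and Krantz~\cite{kk} make such a comparison along extremal discs. We use instead the classical fact that the integral of a Jacobian depends only on boundary values, in the spirit of Lichnerowicz's integral argument for maps of compact K\"ahler manifolds~\cite{li}.

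\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Complex conjugation is an isometry from $\om_2$ onto the conjugate domain, so we may assume that $f|_{\po_1}$ is CR. By Theorem~\ref{bh} there is a map $g\in C^1(\overline\om_1,\Cn)$, holomorphic on $\om_1$, with $g=f$ on $\po_1$. Put
\[
D=\det\nolimits_\R df,\qquad a=\det\Bigl(\frac{\partial f_j}{\partial z_k}\Bigr),\qquad b=\det\Bigl(\frac{\partial g_j}{\partial z_k}\Bigr).
\]

Let $z\in\om_1$, $A=df_z$ and $T=T_z$. The complex-linear part of $A$ has real determinant $|a|^2$, and by \eqref{T} it equals
\[
\tfrac12(A+J^{-1}AJ)=A\cdot\tfrac12(I+T^{-1}).
\]
If $\tau_1,\dots,\tau_{2n}$ are the eigenvalues of $T$, Lemma~\ref{spec} therefore gives
\begin{equation}\label{jac}
|a|^2=|D|\prod_{k=1}^{2n}\frac{|1+\tau_k^{-1}|}{2}\le|D| .
\end{equation}
Equality forces every $\tau_k$ to be $1$, and then $T=I$ because $T$ is diagonalizable.

For complex-valued $u_1,\dots,u_{2n}\in C^1(\overline\om_1)$, the integral
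\[
\int_{\om_1}du_1\wedge\dots\wedge du_{2n}=\int_{\po_1}u_1\,du_2\wedge\dots\wedge du_{2n}
\]
depends only on the restrictions of the $u_j$ to $\po_1$. Take $(u_1,\dots,u_{2n})$ to be $(f,\bar f)$, $(f,\bar g)$ and $(g,\bar g)$ in turn. Since $d\bar g_1\wedge\dots\wedge d\bar g_n=\bar b\,d\bar z_1\wedge\dots\wedge d\bar z_n$, the three integrands on the left are $D$, $a\bar b$ and $|b|^2$ times $dz_1\wedge\dots\wedge dz_n\wedge d\bar z_1\wedge\dots\wedge d\bar z_n$. Thus, with respect to Lebesgue measure,
\[
\int_{\om_1}D=\int_{\om_1}a\bar b=\int_{\om_1}|b|^2 .
\]
In particular $D$, which has no zeros on the connected set $\om_1$, is positive. These identities and \eqref{jac} now give
\[
0\le\int_{\om_1}|a-b|^2=\int_{\om_1}\bigl(|a|^2-D\bigr)\le0 .
\]
By continuity, equality holds in \eqref{jac} at every point. Hence $T_z=I$ for all $z\in\om_1$, which by \eqref{T} is the Cauchy--Riemann equation for $f$. Being a holomorphic diffeomorphism, $f$ is biholomorphic.
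\end{proof}

\begin{rem}\label{one}
If $n=1$, then $F_j(z,v)=F_j(z,1)|v|$, so $f$ is conformal and (ii) is immediate. The CR condition is empty, as $H_p=0$. Theorem~\ref{peak} holds with $\psi(z)=(p-c)/(z-c)$, where $c$ is the centre of an exterior tangent disc at $p$. The proof of Lemma~\ref{hor} then shows that $df_p$ is invertible, and the boundary map is a diffeomorphism by the last paragraph of the proof of (i).
\end{rem}

\begin{thebibliography}{9}

\bibitem{bb} Z.~M. Balogh and M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. \textbf{75} (2000), 504--533.

\bibitem{cl} L. Capogna and E. Le Donne, \emph{Conformal equivalence of visual metrics in pseudoconvex domains}, arXiv:1703.00238.

\bibitem{gs} H. Gaussier and H. Seshadri, \emph{Totally geodesic discs in strongly convex domains}, arXiv:1201.4944.

\bibitem{gr} I. Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\Cn$ with smooth boundary}, Trans. Amer. Math. Soc. \textbf{207} (1975), 219--240.

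\bibitem{hl} F.~R. Harvey and H.~B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem{kk} K.-T. Kim and S.~G. Krantz, \emph{A Kobayashi metric version of Bun Wong's theorem}, arXiv:0803.2479.

\bibitem{li} A. Lichnerowicz, \emph{Applications harmoniques et vari\'et\'es k\"ahleriennes}, Symposia Mathematica III, Academic Press, 1970, 341--402.

\bibitem{ra} R.~M. Range, \emph{Holomorphic Functions and Integral Representations in Several Complex Variables}, Graduate Texts in Mathematics 108, Springer, 1986.

\bibitem{sv} H. Seshadri and K. Verma, \emph{On the holomorphicity of isometries of intrinsic metrics in complex analysis}, arXiv:math/0505284.

\end{thebibliography}
\end{document}
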